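\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumitem}

\renewcommand{\phi}{\varphi}
\renewcommand{\models}{\vDash}
\newcommand{\proves}{\vdash}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\ZFA}{\mathsf{ZFA}}
\newcommand{\ZFfin}{\mathsf{ZF}_{\mathrm{fin}}}
\newcommand{\PA}{\mathsf{PA}}
\newcommand{\GC}{\mathsf{GC}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\Base}{\mathsf{B}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fA}{\mathfrak{A}}
\DeclareMathOperator{\Con}{Con}
\DeclarePairedDelimiter{\set}{\{}{\}}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{thm}[defin]{Theorem}
\newtheorem*{unnmdthm}{Theorem}
\newtheorem{pr}[defin]{Proposition}
\newtheorem{co}[defin]{Corollary}
\newtheorem{lemma}[defin]{Lemma}
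\newtheorem{fact}[defin]{Fact}
\newtheorem{eg}[defin]{Example}
\newtheorem*{notation}{Notation}
\newtheorem*{claim}{Claim}

\title{On Membership Graphs\\ of Uncountable Models of Set Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
All countable models of $\ZFC$ have the same undirected membership graph. We determine what this graph can remember when the model is uncountable. A model of $\ZFC$ has an elementary extension which is determined up to isomorphism by its graph if and only if it has no definable global well-order. For theories with such a well-order, inclusion between the classes of graphs coincides with interpretability. We also show that $\aleph_1$-like models are classified by their graphs, and that every model of Anti-Foundation has an elementary extension determined by its double-membership graph.
\end{abstract}

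\noindent We study how much of a universe of sets can be recovered once the direction of membership has been forgotten.

The \emph{membership graph} of a model of set theory joins $x$ to $y$ when $x\in y$ or $y\in x$. For a countable model of $\ZFC$ nothing can be recovered from it, since it is always the Random Graph~\cite{cameron}. Adam-Day and Cameron~\cite{ac} proved the analogue, with loops, for the theory $\ZFA$ in which Anti-Foundation replaces Foundation. More information is kept by the \emph{double-membership graph}, given by $x\in y\in x$. Adam-Day, Howe and Mennuni~\cite{ahm} showed that its first-order theory records precisely the consistency statements true in the model.

The membership graph itself looks too tame for such a theorem: under Foundation its first-order theory is that of the Random Graph, whatever the model. We show that its uncountable instances nevertheless capture the whole hierarchy of consistency strength, in the form of interpretability, and that without global choice they can capture the whole model. Write $\GC$ for the sentence $\exists p\,(V=\mathrm{HOD}(p))$, which says that the universe has a well-order definable with parameters.

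\begin{unnmdthm}[Theorem~\ref{thm:main}]
Let $T$ and $U$ be recursively enumerable extensions of $\ZFC$. The following are equivalent.
\begin{enumerate}
\item Every membership graph of a model of $T$ is that of a model of $U$.
\item The same holds for the graphs of some regular uncountable cardinality.
\item $T$ interprets $U$, and $T+\neg\GC$ proves $U$.
\end{enumerate}
\end{unnmdthm}

\noindent There are versions for finite set theory and for $\ZFA+\GC$. The two halves of the last condition reflect a dichotomy for individual models.

\begin{unnmdthm}[Corollaries~\ref{co:ch} and~\ref{co:dichotomy}]
Let $M\models\ZFC$. If $M\models\GC$, then its membership graph is also that of a model of $\ZFC$ which disagrees with $M$ on the Continuum Hypothesis. If $M\models\neg\GC$, then in every regular cardinality above $|M|$ it has an elementary extension which is determined up to isomorphism, among all models of $\ZFC$, by its membership graph.
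\end{unnmdthm}

Similar questions have been asked about other reducts. Hamkins and Kikuchi~\cite{hk} showed that all countable models of $\ZFC$ have isomorphic inclusion relations, and that this fails for uncountable ones. Marker, Schmerl and Steinhorn~\cite{mss} found many $\aleph_1$-like models of $\PA$ with non-isomorphic real closures, and Shelah~\cite{shelahpa} asked whether a non-standard model of $\PA$ can be determined by its order. The closest relative of our first theorem is Zhao's solution~\cite{zhao} of a problem of Friedman, which gives a necessary condition for the order types of models of one completion of $\PA$ to occur among those of another. For membership graphs we obtain a condition which is also sufficient.

Section~\ref{sec:setup} collects the results we quote. Section~\ref{sec:recover} contains the observation on which the two theorems rest: the direction of membership can be read off locally from paths of length three. One consequence is that $\aleph_1$-like models of $\ZF$ with isomorphic graphs are isomorphic (Corollary~\ref{co:likes}). Section~\ref{sec:gc} explains the role of global choice, and Section~\ref{sec:theories} moves to all regular uncountable cardinalities. In Section~\ref{sec:double} we return to the graphs of~\cite{ahm}, for which there is no dichotomy.

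\begin{unnmdthm}[Theorem~\ref{thm:double}]
Every model of $\ZFA$ has, in every larger regular cardinality, an elementary extension which is determined up to isomorphism, among all models of $\ZFA$, by its double-membership graph.
\end{unnmdthm}

\section{Set-Up}\label{sec:setup}

We work in $\ZFC$, and assume its consistency when giving examples.

\begin{notation}
Graphs may have loops, and `definable' allows parameters. The letter $\kappa$ always denotes a regular uncountable cardinal, and \emph{small} means of cardinality less than $\kappa$ in the metatheory.
\end{notation}

Let $\ZFfin$ be $\ZF$ with Infinity negated and with the axiom that transitive closures exist. It proves Choice, and is bi-interpretable with $\PA$ through Ackermann's coding~\cite{kw}. Let $\ZFA$ be $\ZFC$ with Foundation replaced by the statement that every binary relation $e$ on a set has a unique \emph{decoration}, that is, a function $d$ with $d(y)=\set{d(x)\mid x\mathrel{e}y}$. By a \emph{set theory} we mean a consistent extension of $\ZF$, $\ZFfin$ or $\ZFA$ in the language $\set{\in}$. The letter $M$ always denotes a model of a set theory.

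\begin{defin}
Let $S(x,y)$ be $x\in y\lor y\in x$, and let $D(x,y)$ be $x\in y\land y\in x$. The reducts $M_S$, $M_D$ and $M_{SD}$ are the \emph{membership graph}, the \emph{D-graph} and the \emph{SD-graph} of $M$. We write $S(v)$ for $\set{x\mid S(v,x)}$. For a set theory $T$, let $\Gamma(T)$ be the class of graphs isomorphic to $M_S$ for some $M\models T$, and let $\Gamma_\kappa(T)$ consist of those of cardinality $\kappa$.
\end{defin}

As in~\cite{ahm}, an \emph{$M$-set} is a set of the form $\set{x\in M\mid M\models x\in a}$, which we often identify with $a$. Relations are treated as sets of tuples. A \emph{structure in $M$} is one in a finite relational language whose domain and relations are $M$-sets. Isomorphisms are taken in the metatheory unless we say otherwise.

\begin{fact}[{\cite[Chapter~3]{aczel}}]\label{fact:aczel}
The theories $\ZFA$ and $\ZFC$ are bi-interpretable. One passes from the first to the second by taking the class of well-founded sets, and back by taking pointed digraphs modulo bisimulation.
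\end{fact}

\begin{fact}\label{fact:ahm}
If $M\models\ZFA$, then every graph in $M$ is isomorphic to the subgraph of $M_D$ induced on the $D$-neighbours of some point.
\end{fact}
\begin{proof}
Add a loopless vertex joined to all others and apply~\cite[Proposition~2.3]{ahm}.
\end{proof}

In each set theory the universe is the union of a definable continuous increasing chain of sets $W_\alpha$, indexed by the ordinals. Under Foundation take $W_\alpha=V_\alpha$. In $\ZFA$ take the set of values of decorations of relations on ordinals below $\alpha$.

\begin{defin}
A relation $R$ on $M$ is \emph{amenable} iff the expansion $(M,R)$ satisfies Separation and Collection in the expanded language. We say that $M$ \emph{has global choice} iff there is an amenable bijection $\Ord^M\to M$.
\end{defin}

The existence of a \emph{definable} such bijection is expressed by a sentence $\GC$. Over $\ZF$ this is $\exists p\,(V=\mathrm{HOD}(p))$, over $\ZFA$ it is the relativisation of that sentence to the well-founded sets, and over $\ZFfin$ it is always true.

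\begin{fact}\label{fact:reflexive}
Let $N$ be an $\set{\in}$-structure with the same domain as $M$, such that $\in^N$ is amenable. If $N\models\phi$, then $M\models\Con(\phi)$.
\end{fact}
\begin{proof}
With Infinity, this is the Reflection Theorem for the chain $W_\alpha$ in $(M,\in^N)$. Without it, it is the essential reflexivity of arithmetic with full induction in a finite language; see~\cite[Chapter~III]{hp}.
\end{proof}

\begin{fact}[Orey--H\'ajek; see {\cite[Chapter~6]{lindstrom}}]\label{fact:orey}
Let $T$ and $U$ be recursively enumerable set theories. Then $T$ interprets $U$ if and only if $T\proves\Con(\phi)$ for every theorem $\phi$ of $U$.
\end{fact}

A model $M$ is \emph{$\kappa$-like} iff $|M|=\kappa$ and every $M$-set is small. For instance, a transitive model of $\ZFC$ of height $\kappa$ is $\kappa$-like.

\begin{fact}\label{fact:classless}
Every set theory has an $\aleph_1$-like model. If the theory extends $\ZF$, the model can be chosen so that all its amenable relations are definable.
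\end{fact}
\begin{proof}
By work of Keisler and Kunen~\cite{keisler} and Shelah~\cite{shelah}, every countable model of $\ZF$ has an $\aleph_1$-like elementary end extension $K$ which is \emph{rather classless}: a subset of $K$ meeting every $K$-set in a $K$-set is definable. See~\cite[Theorem~5.3]{enayat}. The case of $\ZFA$ follows from Fact~\ref{fact:aczel} and Choice. For $\ZFfin$, iterate the MacDowell--Specker Theorem~\cite[Theorem~2.2.8]{ks}.
\end{proof}

\section{Recovering the Orientation}\label{sec:recover}

We first isolate the properties of membership that we shall use. It will matter in Section~\ref{sec:theories} that there are only finitely many.

\begin{defin}
Let $\Base$ consist of Extensionality, Pairing, Union, Power Set, and the following three sentences.
\begin{enumerate}[label=(B\arabic*)]
\item\label{b:sep} For all $a$ and $v$, the set $S(v)\cap a$ exists.
\item\label{b:ext} For all $c\subseteq a$ there is $v\notin a$ such that $S(v)\cap a=c$ and $\neg S(v,v)$.
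\item\label{b:path} Every set is included in a transitive set $b$ for which there are sets $P$ and $Q$ such that, for all $x,y\in b$,
\begin{equation}\label{eq:path}\tag{$*$}
x\in y\iff \exists p\in P\;\exists q\in Q\;\bigl(S(x,p)\land S(p,q)\land S(q,y)\bigr).
\end{equation}
\end{enumerate}
A \emph{reorientation} of $M$ is a model $N$ of $\Base$ with the same domain as $M$ and with $N_S=M_S$.
\end{defin}

\begin{lemma}\label{lemma:base}
Every set theory proves $\Base$. Moreover, $\ZFA$ proves the version of~\ref{b:ext} with $S(v,v)$ in place of $\neg S(v,v)$.
\end{lemma}
\begin{proof}
Only~\ref{b:ext} and~\ref{b:path} need proof. Given $a$, take a transitive $b\supseteq a$ and an ordinal $t\notin b$. A set with $t$ in its transitive closure belongs neither to $b$ nor to any element of $b$, so its neighbours in $b$ are just its elements in $b$. For~\ref{b:ext} we may therefore take $v=c\cup\set t$. This has no loop, as $v\notin c$ and $v\ne t$. To obtain a loop in $\ZFA$, solve the equation $v=c\cup\set{t,v}$ instead.

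For~\ref{b:path} put, for $y\in b$,
\[
q_y\coloneqq\set{y,t},\qquad p_y\coloneqq y\cup\set{q_y},
\]
and let $P\coloneqq\set{p_y\mid y\in b}$ and $Q\coloneqq\set{q_y\mid y\in b}$. By the observation above, these points lie outside $b$, and we have $S(q_y)\cap b=\set y$ and $S(p_y)\cap b=y$. Also $p_y\ne t$, because $t\in q_y\in p_y$ and $t$ is an ordinal. Hence $p_y\notin q_z$ for all $y,z\in b$, whereas $q_z\in p_y$ exactly when $z=y$. This gives~\eqref{eq:path}.
\end{proof}

So any model of a set theory whose membership graph is isomorphic to $M_S$ is isomorphic to a reorientation of $M$.

\begin{lemma}\label{lemma:cover}
Suppose that every small subset of $M$ is included in an $M$-set, and let $N$ be a reorientation of $M$. Let $X\subseteq M$ be small.
\begin{enumerate}
\item $X$ is included in an $N$-set.
\item For every $N$-set $P$ there is $v$ such that $P\cap X=S(v)\cap X$.
\end{enumerate}
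\end{lemma}
\begin{proof}
Take an $M$-set containing the singleton $\set{x}^N$ for each $x\in X$. By~\ref{b:ext} in $M$, some $v$ is adjacent to all of these singletons. For $x\in X$ we thus have, in $N$, either $\set x\in v$ or $v=x$. So $X$ is included in the set $\set v\cup\bigcup v$, as computed in $N$.

For the second part, apply~\ref{b:ext} in $N$ to $P$ and an $N$-set including $X\cup P$.
\end{proof}

\begin{thm}\label{thm:amenable}
If $M$ is $\kappa$-like and $N$ is a reorientation of $M$, then $\in^N$ is an amenable relation on $M$.
\end{thm}
\begin{proof}
Every small $X\subseteq M$ is included in an $M$-set. Indeed, choose for each $x\in X$ some $W_\alpha^M$ containing it. The union of these sets is small, so omits a point $y$, and any $W_\beta^M$ containing $y$ includes $X$. In particular, Collection holds in every expansion of $M$.

Call $R\subseteq M^k$ \emph{locally coded} iff $R\cap A^k$ is an $M$-set for every $M$-set $A$. By Lemma~\ref{lemma:cover} and Separation in $M$, every $N$-set is locally coded.

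We show that $\in^N$ is locally coded. Let $A$ be an $M$-set. By Lemma~\ref{lemma:cover} there are $N$-sets $b\supseteq A$, $P$ and $Q$ satisfying~\eqref{eq:path} in $N$. For each $x,y\in A$ with $x\in^N y$ choose witnesses $p,q$, and let $A'$ be an $M$-set containing all the chosen points. For $x,y\in A$, the equivalence~\eqref{eq:path} remains true with $P\cap A'$ and $Q\cap A'$ in place of $P$ and $Q$. These are $M$-sets, and $S$ is the same in $M$ and $N$. So ${\in^N}\cap A^2$ is definable in $M$, and is an $M$-set.

By induction on formulas, every relation definable in $(M,\in^N)$ is locally coded. At an existential quantifier, enlarge $A$ to an $M$-set containing a witness for each tuple from $A$ which has one. This proves Separation.
\end{proof}

\begin{thm}\label{thm:collapse}
Let $M$ be $\kappa$-like, and let $N$ be a reorientation of $M$ such that all $N$-sets are small. If $M$ and $N$ both satisfy Foundation, or both satisfy $\ZFA$, then $M\cong N$.
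\end{thm}
\begin{proof}
The $M$-sets and the $N$-sets are the same. An $N$-set is small, hence included in an $M$-set, hence an $M$-set by Theorem~\ref{thm:amenable}. Conversely, an $M$-set $A$ is included in an $N$-set $b$, which we now know to be an $M$-set. By~\ref{b:ext} in $M$ we have $A=S(v)\cap b$ for some $v$, and this is an $N$-set by~\ref{b:sep}.

Work in $(M,\in^N)$. By~\ref{b:path}, every point lies in a set closed under $\in^N$-predecessors. Under Foundation, $\in^N$ is moreover well-founded, because every non-empty set is an $N$-set. In either case there is a definable map $j$ such that
\[
j(y)=\set{j(x)\mid x\in^N y}\quad\text{for all }y,
\]
obtained by recursion in the first case and by gluing decorations in the second. It suffices to show that $j$ is a bijection.

Under Foundation, $j$ is the Mostowski collapse of an extensional relation, so it is injective. If all elements of $a$ are in its range, then $j^{-1}[a]$ is an $M$-set, hence is the set of $\in^N$-elements of some $y$, and $j(y)=a$. So $j$ is onto by $\in$-induction.

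In the case of $\ZFA$ the hypotheses are symmetric in $M$ and $N$, and we obtain a corresponding map $k$ in the other direction. Then $j\circ k$ is definable in $(M,\in^N)$ and restricts to a decoration of $\in$ on each transitive set of $M$. By uniqueness it is the identity, and likewise for $k\circ j$.
\end{proof}

\begin{co}\label{co:likes}
Two $\kappa$-like models of $\ZF$ are isomorphic if and only if their membership graphs are. The same holds for $\ZFfin$ and for $\ZFA$.\qed
\end{co}

\begin{co}
If $M\models\ZFA$ is $\kappa$-like, and $N$ is any model of $\ZFA$ with $N_{SD}\cong M_{SD}$, then $N\cong M$.
\end{co}
\begin{proof}
The $D$-neighbours of a point of $M$ are elements of it, so they form a small set. By Fact~\ref{fact:ahm} applied to $N$, every $N$-set is therefore small.
\end{proof}

\section{Global Choice}\label{sec:gc}

It remains to understand reorientations $N$ with an $N$-set which is not small. We show that, for $\kappa$-like models of $\ZFC$, their existence is a matter of global choice.

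Let $\Base^+$ be $\Base$ together with Foundation and the sentence `every set admits an injection into a set whose distinct elements are pairwise $S$-adjacent'. Since ordinals are cliques, every set theory with Foundation and Choice proves $\Base^+$.

\begin{thm}\label{thm:nogc}
Let $M\models\ZF$ be $\kappa$-like and without global choice. Then every reorientation of $M$ satisfying $\Base^+$ is isomorphic to $M$.
\end{thm}
\begin{proof}
Let $N$ be such a reorientation. By Theorem~\ref{thm:collapse}, it is enough to assume that some $N$-set $G$ is not small and to deduce that $M$ has global choice. By Theorem~\ref{thm:amenable} we may work in $(M,\in^N)$. Sets, ordinals and ranks are those of $M$.

Adjacent points have different ranks, so the rank function is injective on every clique. As $N\models\Base^+$, every $N$-set has a definable injection into $\Ord$. Since $G$ is a proper class, it follows that there is a definable injection $e\colon\Ord\to G$. Let $H$ be the power set of $G$ in $N$, and fix a definable injection $r\colon H\to\Ord$.

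Let $Y$ be a subset of an ordinal $\alpha$. By~\ref{b:ext} in $M$ there is $v$ with $S(v)\cap e[\alpha]=e[Y]$. By~\ref{b:sep} in $N$, there is $y\in H$ whose $\in^N$-elements are the points of $S(v)\cap G$. Then
\[
Y=\set{\xi<\alpha\mid e(\xi)\in^N y}.
\]
Assign to each set of ordinals $Y$ the lexicographically least pair $(\alpha,r(y))$ for which this equation holds. The assignment is injective, so it yields a definable well-order $\lhd$ of the class of all sets of ordinals.

We conclude as in Rubin's proof that Choice holds if power sets of ordinals are well-orderable (see~\cite[Chapter~9]{jech}). Define by recursion well-orders of the $V_\alpha$, each end-extending the previous ones. The well-order of $V_\alpha$ identifies its subsets with sets of ordinals, so $\lhd$ orders $V_{\alpha+1}\setminus V_\alpha$. At limits take unions. The result is a well-order of the universe of type $\Ord$, definable in $(M,\in^N)$ and hence amenable.
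\end{proof}

In the other direction, global choice provides every reorientation that Fact~\ref{fact:reflexive} permits. The proof is a variant of the arithmetised completeness theorem~\cite{feferman}, in which the vertices of the graph serve as Henkin constants. No assumption is made on the cardinality of $M$.

\begin{thm}\label{thm:realise}
Suppose that $M$ has global choice. Let $U$ be a recursively enumerable set theory which proves Foundation if and only if $M$ satisfies it. If $M\models\Con(\phi)$ for every theorem $\phi$ of $U$, then $M$ has a reorientation satisfying $U$.
\end{thm}
\begin{proof}
If $M$ is an $\omega$-standard model of $\ZFfin$, then $M\cong V_\omega$. Its graph is then the Random Graph, as is that of any countable model of $U$. In all other cases there is $u\in M$ which $M$ regards as a consistent set of sentences, and which contains all the axioms of $U$. To see this, fix a primitive recursive enumeration of the axioms. If $M$ is $\omega$-standard, take its range. If not, use overspill to take a consistent initial segment of non-standard length.

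Let $F\colon\Ord^M\to M$ be an amenable bijection, and work in $(M,F)$. Introduce a constant $\dot a$ for every point $a$. For a set $A$, let $\Delta(A)$ be the diagram of the membership graph on $A$. It consists of the sentences $\dot a\ne\dot b$ for distinct $a,b\in A$ and, for all $a,b\in A$, of $S(\dot a,\dot b)$ or $\neg S(\dot a,\dot b)$ according to which is true. A \emph{condition} is a pair of sets $(A,t)$, where $t\supseteq u\cup\Delta(A)$ is a consistent set of sentences with constants from $A$. Conditions are ordered by inclusion, and the union of a set-sized chain of conditions is a condition. Any condition $(A,t)$ can be extended in each of the following ways.

\begin{enumerate}[label=(\roman*)]
\item \emph{A given point $b\notin A$ can be added to $A$.} We need $t\cup\Delta(A\cup\set b)$ to be consistent. Otherwise, as $\dot b$ does not occur in $t$, there are distinct $a_1,\dots,a_n\in A$ such that $t$ refutes the existence of a further point with the same adjacencies to them as $b$, and with a loop just when $b$ has one. But $t$ proves that the $\dot a_i$ are distinct. Hence it proves that such a point exists, by forming the two relevant finite sets and applying~\ref{b:ext} or its looped version. This derivation is built by recursion on $n$ from finitely many standard theorems of $U$, so it is available for all $n$ in $M$. The looped version is needed only if $M\models\ZFA$, and then $U$ proves it.

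\item \emph{A given sentence with constants from $A$, or else its negation, can be added to $t$.} This is clear.

\item \emph{If $\exists x\,\psi(x)\in t$, then some $\psi(\dot b)$ can be added to $t$.} Take a fresh constant $c$. Extend $t\cup\set{\psi(c)}$ to a consistent set $t'$ which decides $S(c,c)$, and decides $c=\dot a$ and $S(c,\dot a)$ for all $a\in A$. If $t'$ contains $c=\dot a$, take $b=a$. Otherwise, Lemma~\ref{lemma:base} gives a point $b\notin A$ with the adjacencies to $A$ and to itself that $t'$ prescribes for $c$. Here we use that, if $M$ satisfies Foundation, then $u\proves\neg S(c,c)$. Substituting $\dot b$ for $c$ shows that $t\cup\Delta(A\cup\set b)\cup\set{\psi(\dot b)}$ is consistent.
\end{enumerate}

Starting from $(\emptyset,u)$, define a continuous chain of conditions by recursion on the ordinals. At stage $\alpha$, if $F(\alpha)$ is a sentence, pass to the $F$-least extension which contains it or its negation, and which contains a witnessing instance if the sentence is accepted and begins with an existential quantifier. Otherwise do nothing. Let $\Theta$ be the class of sentences occurring in the chain. It is complete and consistent, has witnesses, and includes every $\Delta(A)$.

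Back in the metatheory, define $N$ on the domain of $M$ by letting $a\in^N b$ iff the sentence $\dot a\in\dot b$ is in $\Theta$. The usual induction on standard formulas shows that $N\models\psi(a_1,\dots,a_n)$ if and only if $\psi(\dot a_1,\dots,\dot a_n)\in\Theta$. Therefore $N\models U$ and $N_S=M_S$.
\end{proof}

Say that $M\models\ZFC$ is \emph{determined by its graph} iff every $N\models\ZFC$ with $N_S\cong M_S$ is isomorphic to $M$.

\begin{co}\label{co:ch}
If $M\models\ZFC$ has global choice, then $M_S$ belongs to both $\Gamma(\ZFC+\CH)$ and $\Gamma(\ZFC+\neg\CH)$. A $\kappa$-like model of $\ZFC$ is determined by its graph if and only if it does not have global choice.
\end{co}
\begin{proof}
By the work of G\"odel and Cohen, $\ZFC$ proves the consistency of each finite fragment of either theory. Apply Theorems~\ref{thm:realise} and~\ref{thm:nogc}.
\end{proof}

\section{Comparing Theories}\label{sec:theories}

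Fact~\ref{fact:classless} only provides models of size $\aleph_1$. To reach larger ones, we place such a model inside a non-standard universe which contains all of its reorientations, and apply the previous results in that universe. The chain of definable types used for this is taken from Mekler and Shelah~\cite[Section~3.1]{ms}, who use it to control branches of trees.

\begin{thm}\label{thm:extension}
Let $\kappa>|M|$. There is an elementary extension $M^*$ of $M$, of cardinality $\kappa$, such that the following hold for every reorientation $N$ of $M^*$.
\begin{enumerate}
\item If $N\models\phi$, then $M\models\Con(\phi)$.
\item If $M\models\ZF+\neg\GC$ and $N\models\Base^+$, then $N\cong M^*$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $K\equiv M$ be an $\aleph_1$-like model as in Fact~\ref{fact:classless}. If $M\models\ZF+\neg\GC$, then $K$ does not have global choice. Let $\mathcal U$ be an ultrafilter on the set of finite subsets of $K$ which contains $\set{s\mid x\in s}$ for each $x\in K$. Take a large regular $\chi$ and a well-order $<$ of $H(\chi)$, and put
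\[
\fH\coloneqq(H(\chi),\in,<,K,\mathcal U),
\]
where $K$ and $\mathcal U$ are named by constants. This structure has definable Skolem functions. For $\fC\equiv\fH$, let $K^\fC$ be the $\set\in$-structure described in $\fC$ by the constant $K$.

By compactness there is $\fC_0\equiv\fH$ of cardinality $|M|$ with $M\preceq K^{\fC_0}$. We build a continuous elementary chain $(\fC_i)_{i<\kappa}$ of small structures. Given $\fC_i$, let $s_i$ realise the complete type
\[
\set{\psi(s,\bar c)\mid \bar c\in\fC_i\text{ and }\fC_i\models\text{`$\psi(s,\bar c)$ holds for $\mathcal U$-almost all $s$'}},
\]
and let $\fC_{i+1}$ be the Skolem hull of $\fC_i\cup\set{s_i}$. Let $\fC$ be the union of the chain, and $M^*\coloneqq K^\fC$.

In $\fH$, every finite subset of $K$ is a $K$-set. So the elements of $s_i$ form an $M^*$-set, which includes $K^{\fC_i}$. Hence every small subset of $M^*$ is included in an $M^*$-set. Since there is no universal set, $|M^*|=\kappa$.

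\begin{claim}
Let $R\subseteq(M^*)^k$. Suppose that, for every small $X\subseteq M^*$, some relation definable in $\fC$ agrees with $R$ on $X^k$. Then $R$ is definable in $\fC$.
\end{claim}
Indeed, the type of $s_i$ over $\fC_i$ is definable, so every relation definable in $\fC_{i+1}$ restricts to one definable in $\fC_i$. By induction along the chain, every relation definable in $\fC$ restricts to one definable in $\fC_i$. As $\kappa$ is regular and uncountable, there is $i$ with $(\fC_i,R\cap\fC_i^k)\preceq(\fC,R)$. By hypothesis and by what we just showed, $R\cap\fC_i^k$ is definable in $\fC_i$. By elementarity the same formula defines $R$, which proves the Claim.

Let $N$ be a reorientation of $M^*$. By Lemma~\ref{lemma:cover} and the Claim, every $N$-set is definable in $\fC$. If $X$ is small, take $N$-sets $b\supseteq X$, $P$ and $Q$ as in~\ref{b:path}. The right-hand side of~\eqref{eq:path} is then definable in $\fC$, and agrees with $\in^N$ on $X^2$. By the Claim again, $\in^N$ is definable in $\fC$. Since $\fC$ satisfies Separation, $N$ is given by an element of $\fC$.

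Satisfaction of a standard sentence in $N$ is computed correctly by $\fC$. As $\Base$ is finite, $\fC$ regards $N$ as a reorientation of $K$. Thus, if $N\models\phi$, the sentence `$K$ has a reorientation satisfying $\phi$' holds in $\fC$, hence in $\fH$, hence is true. By Theorem~\ref{thm:amenable} and Fact~\ref{fact:reflexive}, $\Con(\phi)$ holds in $K$, and so in $M$.

Finally, let $M\models\ZF+\neg\GC$. By Theorem~\ref{thm:nogc}, $\fH$ satisfies the sentence `every reorientation of $K$ satisfying $\Base^+$ is isomorphic to $K$'. So does $\fC$, and an isomorphism in the sense of $\fC$ yields an actual one.
\end{proof}

\begin{co}\label{co:dichotomy}
For $M\models\ZFC$, the following are equivalent.
\begin{enumerate}
\item $M\models\neg\GC$.
\item For every regular $\kappa>|M|$, some elementary extension of $M$ of cardinality $\kappa$ is determined by its graph.
\item Some model elementarily equivalent to $M$ is determined by its graph.
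\end{enumerate}
\end{co}
\begin{proof}
The first implies the second by Theorem~\ref{thm:extension}, the second clearly implies the third, and the third implies the first by Corollary~\ref{co:ch}.
\end{proof}

\begin{thm}\label{thm:main}
Let $T$ and $U$ be recursively enumerable set theories, both proving Foundation or both extending $\ZFA$. Assume that $U$ proves Foundation and Choice, or that $T\proves\GC$. The following are equivalent.
\begin{enumerate}
\item\label{m:all} $\Gamma(T)\subseteq\Gamma(U)$.
\item\label{m:one} $\Gamma_\kappa(T)\subseteq\Gamma_\kappa(U)$ for some regular uncountable $\kappa$.
\item\label{m:syn} $T$ interprets $U$, and $T+\neg\GC\proves U$.
\end{enumerate}
In particular, if $T\proves\GC$, then $\Gamma(T)\subseteq\Gamma(U)$ if and only if $T$ interprets $U$.
\end{thm}
\begin{proof}
Clearly~\ref{m:all} implies~\ref{m:one}. Assume~\ref{m:one}, let $M\models T$ be countable, and let $M^*$ be given by Theorem~\ref{thm:extension}. Then $M^*$ has a reorientation $N\models U$, so $M\models\Con(\phi)$ for every theorem $\phi$ of $U$. If $M\models\neg\GC$, our assumptions imply that $M\models\ZF$ and $U\proves\Base^+$. Hence $M^*\cong N$, and $M\models U$. As $M$ was arbitrary, \ref{m:syn} follows from the Completeness Theorem and Fact~\ref{fact:orey}.

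Assume~\ref{m:syn}, and let $M\models T$. If $M\models\neg\GC$, then $M$ is itself a model of $U$. Otherwise it has a reorientation satisfying $U$, by Fact~\ref{fact:orey} and Theorem~\ref{thm:realise}.
\end{proof}

\begin{eg}
The theories $\ZF+V{=}L$ and $\ZFfin+\set{\Con(\phi)\mid\ZF\proves\phi}$ prove $\GC$ and interpret each other. Hence the membership graphs of models of $\ZF+V{=}L$, of all cardinalities, have a purely arithmetical description. They are the graphs obtained from a model of $\PA+\set{\Con(\phi)\mid\ZF\proves\phi}$ by joining $x<y$ when the $x$-th binary digit of $y$ is $1$.

All of these graphs are in $\Gamma(\ZFC+\neg\CH)$. On the other hand, in every regular uncountable cardinality one of them is not the graph of any model of $\ZFC$ with an inaccessible cardinal.
\end{eg}

\begin{eg}
Both $\CH$ and its negation are consistent with $\ZFC+\neg\GC$, by Easton forcing. So $\Gamma_\kappa(\ZFC+\CH)$ and $\Gamma_\kappa(\ZFC+\neg\CH)$ are incomparable, although the two theories interpret each other. Similarly, $\Gamma_\kappa(\ZFC)$ is strictly smaller than $\Gamma_\kappa(\ZF)$.
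\end{eg}

\section{Double-Membership Graphs}\label{sec:double}

A D-graph does not record how its connected components are related by membership, so the paths of Section~\ref{sec:recover} are no longer visible. What it does record is the following.

\begin{lemma}\label{lemma:structures}
Let $M,N\models\ZFA$ and $M_D\cong N_D$. Then every structure in $M$ is isomorphic to a structure in $N$, and conversely.
\end{lemma}
\begin{proof}
For graphs this follows from Fact~\ref{fact:ahm}, since the $D$-neighbours of a point of $N$ induce a graph in $N$. Any other structure in $M$ can be coded, in $M$, by a graph from which it is recovered by a fixed first-order interpretation~\cite[Theorem~5.5.1]{hodges}. Apply this interpretation, in $N$, to a copy of the graph.
\end{proof}

We therefore look for models in which the copies of each $V_\alpha$ are under control. We use the theorem of Keisler and Kunen that every infinite cardinal $\lambda$ carries a \emph{good} countably incomplete ultrafilter, and that ultrapowers modulo it, in a countable language, are $\lambda^+$-saturated~\cite[Section~6.1]{ck}.

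\begin{pr}\label{pr:rigid}
Let $M_0\models\ZFA$ and $\kappa>|M_0|$. There is $M\succeq M_0$ of cardinality $\kappa$ such that, whenever $M\models\alpha=\beth_\alpha$, every isomorphism from $(V_\alpha,\in)^M$ onto a structure in $M$ is an $M$-set.
\end{pr}
\begin{proof}
Build a continuous elementary chain $(M_i)_{i<\kappa}$ of small models, with union $M$. At stage $i$, choose in $M_i$ an infinite cardinal $\lambda_i$ and a good countably incomplete ultrafilter $\mathcal U_i$ on it. Let $M_{i+1}$ be the ultrapower of $M_i$ by $\mathcal U_i$, formed with the functions in $M_i$. We arrange that every infinite cardinal of $M$ equals $\lambda_i$ for stationarily many $i$. To do so, let all domains be subsets of $\kappa$, split $\kappa$ into stationary sets $Z_\xi$ for $\xi<\kappa$, and at a stage $i\in Z_\xi$ use the point $\xi$ whenever it is an infinite cardinal of $M_i$.

The elements of $[f]\in M_{i+1}$ which lie in $M_i$ form the $M_i$-set of those $x$ with $\set{\xi\mid x\in f(\xi)}\in\mathcal U_i$. By induction, $A\cap M_i$ is an $M_i$-set for every $M$-set $A$. Applying this to natural numbers shows that $\omega^{M_i}$ is an initial segment of $\omega^M$. Each step adds natural numbers, by countable incompleteness. So $\omega^M$ has cardinality $\kappa$ and its proper initial segments are small.

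Call $X\subseteq M$ \emph{$i$-thin} iff, for every $n\in\omega^M\setminus M_i$, it is included in an $M$-set which has at most $n$ elements in the sense of $M$.

\begin{claim}
For $a\in M_i$, the set $a\cap M_i$ is $i$-thin if and only if $M\models|a|\le\lambda_i$.
\end{claim}
Suppose that $|a|\le\lambda_i$. It suffices to consider $n\in M_{i+1}\setminus M_i$. In $M_i$, the conditions `$x\in s$' for $x\in a$, together with `$|s|\le n$', form a finitely satisfiable type of size at most $\lambda_i$ in the ultrapower of a large enough transitive set. By saturation it is realised. Conversely, suppose that $a\cap M_i$ is $i$-thin, and fix $n\in\omega^{M_{i+1}}\setminus M_i$. In $M$ there is an injection into $n$ whose domain includes $a\cap M_i$. Its intersection with $M_{i+1}$ is such an injection in $M_{i+1}$. The domain of the latter has the form $[f]$, where $f$ takes finite values in the sense of $M_i$. Then $M_i\models a\subseteq\bigcup_{\xi<\lambda_i}f(\xi)$, and the Claim follows.

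Now let $h$ be an isomorphism from $V_\alpha^M$ onto a structure $\fA$ in $M$. By recursion in $M$ there is an embedding $\iota$ of $\omega^M$ onto an initial segment of $\omega^\fA$. Since $\omega^\fA\cong\omega^M$, its proper initial segments are small, so $\iota$ is onto. Thus $\sigma\coloneqq\iota^{-1}\circ h$ is an order automorphism of $\omega^M$. By induction on $n$ in $M$, the $n$-element subsets of $\fA$ are exactly the extensions of those points which have $\iota(n)$ elements according to $\fA$. Consequently, $X\subseteq V_\alpha^M$ is an $M$-set with $n$ elements if and only if $h[X]$ is an $M$-set with $\sigma(n)$ elements.

Let $a\in V_\alpha^M$ be infinite in $M$. Its image $\hat a\coloneqq h[a]$ is the extension of $h(a)$ in $\fA$, so it is an $M$-set, and it is infinite in $M$ by the above. For a club of $i<\kappa$ we have
\[
a,\hat a\in M_i,\qquad h[a\cap M_i]=\hat a\cap M_i,\qquad \sigma[\omega^{M_i}]=\omega^{M_i}.
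\]
For such $i$, the set $a\cap M_i$ is $i$-thin if and only if $\hat a\cap M_i$ is. Every infinite cardinal of $M$ is $\lambda_i$ for some such $i$, so the Claim gives $M\models|a|=|\hat a|$.

It follows that, for $\xi<\alpha$, the point $h(\xi)$ is the unique ordinal $x$ of $\fA$ such that the extension of $(\aleph_x)^\fA$ has cardinality $\aleph_\xi$ in $M$. So the restriction of $h$ to $\alpha$ is an $M$-set. As $\fA$ has a rank function, $M$ regards it as well-founded and extensional. After composing with its Mostowski collapse, we may assume that $\fA$ is a transitive set and that $h$ fixes every ordinal below $\alpha$. Then $h$ fixes every binary relation on such an ordinal. Since $\alpha=\beth_\alpha$, each element of $V_\alpha$ is the value at some ordinal of the collapsing function of such a relation, and this function lies in $V_\alpha$. So $h$ is the identity.
\end{proof}

\begin{thm}\label{thm:double}
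Let $M_0\models\ZFA$ and $\kappa>|M_0|$. There is $M\succeq M_0$ of cardinality $\kappa$ such that every $N\models\ZFA$ with $N_D\cong M_D$ is isomorphic to $M$.
\end{thm}
\begin{proof}
Take $M$ from Proposition~\ref{pr:rigid}, and let $\alpha$ range over its $\beth$-fixed points. By Lemma~\ref{lemma:structures}, there is an isomorphism $f$ from $V_\alpha^M$ onto a structure $(A,e)$ in $N$. Form in $N$ the structure consisting of $(A,e)$, a disjoint copy of the power set of $A$, and the membership relation between them. Let $g$ be an isomorphism from it onto a structure in $M$. Then $g\circ f$ is an $M$-set, so $f^{-1}[Y]$ is an $M$-set for every $N$-set $Y\subseteq A$.

Hence $N$ regards $(A,e)$ as well-founded and extensional, and its collapse is a transitive set closed under subsets. Being elementarily equivalent to $V_\alpha^M$, this set is the union of its own cumulative hierarchy, which it computes correctly. We obtain an isomorphism $f_\alpha\colon V_\alpha^M\to V_{\gamma(\alpha)}^N$ for some $\gamma(\alpha)\in\Ord^N$.

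There is only one isomorphism from $V_\alpha^M$ onto a level of the cumulative hierarchy of $N$. Indeed, given two, the range of one is included in that of the other, and composing the first with the inverse of the second gives an isomorphism from $V_\alpha^M$ onto some $V_\beta^M$. This is an $M$-set, hence the identity. So the $f_\alpha$ extend one another.

Suppose that the $\gamma(\alpha)$ are bounded by some $\gamma\in\Ord^N$. Take an isomorphism $g'$ from $V_\gamma^N$ onto a structure $\fA$ in $M$, where we may assume the bound to be strict. The range of $g'\circ f_\alpha$ is the extension of a point of $\fA$, so it is an $M$-set. By Proposition~\ref{pr:rigid}, so is $g'\circ f_\alpha$. Then $M$ has injections of all its $V_\alpha$ into a single set, which is absurd.

The union of the $f_\alpha$ is therefore an isomorphism between the well-founded sets of $M$ and those of $N$. We conclude by Fact~\ref{fact:aczel}.
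\end{proof}

\begin{co}
Let $T$ and $U$ extend $\ZFA$, and let $\kappa$ be regular and uncountable. Every D-graph of a model of $T$ of cardinality $\kappa$ is that of a model of $U$ if and only if $T\proves U$.
\end{co}
\begin{proof}
If $T\nvdash U$, apply Theorem~\ref{thm:double} to a countable model of $T$ which does not satisfy $U$. The converse is trivial.
\end{proof}

\paragraph{Problems}
Our methods do not settle the following.
\begin{enumerate}
\item Can $\kappa$ be singular in Theorem~\ref{thm:main}?
\item Characterise the inclusion $\Gamma(T)\subseteq\Gamma(U)$ for extensions of $\ZFA$ when $T\nvdash\GC$.
\item Do the same for extensions of $\ZF$ when $T\nvdash\GC$ and $U$ does not prove Choice.
\end{enumerate}

\end{document}
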